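# Bi-freeness over a subalgebra from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skoufranis proved that a two-faced family is bi-free from $(B,B^{\mathrm{op}})$ over a subalgebra $D$ if and only if its $B$-valued cumulants factor through a faithful conditional expectation $B\to D$. We derive the whole theorem from one identity, obtained by subtracting two instances of the moment–cumulant recursion. The proof also removes the faithfulness hypothesis.

## 1. The theorem

A *$B$-$B$-non-commutative probability space* $(\mathcal A,E,\varepsilon)$ consists of a unital complex algebra $\mathcal A$, a unital homomorphism $\varepsilon:B\otimes B^{\mathrm{op}}\to\mathcal A$ that is injective on each factor, and a unital linear map $E:\mathcal A\to B$ with
$$E(L_bR_{b'}a)=bE(a)b',\qquad E(aL_b)=E(aR_b).$$
Here $L_b=\varepsilon(b\otimes1)$ and $R_b=\varepsilon(1\otimes b)$. Let $\mathcal A_\ell$ be the commutant of $R_B$ and $\mathcal A_r$ the commutant of $L_B$.

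Let $F:B\to D$ be a conditional expectation onto a unital subalgebra, and put $\varphi=F\circ E$. Then $\varphi$ makes $\mathcal A$ a $D$-$D$-non-commutative probability space. Write $\kappa^B$ and $\kappa^D$ for the bi-free cumulants of $E$ and $\varphi$.

Fix a family $Z$ consisting of $\{Z_i\}_{i\in I}\subseteq\mathcal A_\ell$ and $\{Z_j\}_{j\in J}\subseteq\mathcal A_r$. Its cumulant series $\kappa^B_{Z,\omega}:B^{n-1}\to B$, indexed by $\omega:\{1,\dots,n\}\to I\sqcup J$, is recalled in §2. For $\mathbf b=(b_1,\dots,b_{n-1})$ put $F\mathbf b=(F(b_1),\dots,F(b_{n-1}))$. Finally, let
$$N=\{b\in B: F(b'bb'')=0\text{ for all }b',b''\in B\}.$$
This is the largest two-sided ideal contained in $\ker F$. We write $\equiv$ for congruence modulo $N$.

**Theorem.** *The following are equivalent.*

**(a)** *The pair $\big(\mathrm{alg}(L_D,\{Z_i\}_{i\in I}),\ \mathrm{alg}(R_D,\{Z_j\}_{j\in J})\big)$ is bi-free from $(L_B,R_B)$ with amalgamation over $D$.*

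**(b)** *$\kappa^B_{Z,\omega}(\mathbf b)\equiv\kappa^D_{Z,\omega}(F\mathbf b)$ for all $n\ge1$, $\omega$ and $\mathbf b$.*

**(c)** *$\kappa^B_{Z,\omega}(\mathbf b)\equiv F\big(\kappa^B_{Z,\omega}(F\mathbf b)\big)$ for all $n\ge 1$, $\omega$ and $\mathbf b$.*

Skoufranis assumes that $F(b'b)=0$ for all $b'$ forces $b=0$. In that case $N=0$, the congruences are equalities, and the statement is exactly [S, Theorem 3.2].

### Previous proofs

The one-faced theorem is due to Nica, Shlyakhtenko and Speicher [NSS1, Theorem 3.5]. They use a Fock-type model for one direction, and an auxiliary family with prescribed cumulants for the other.

Lehner [L, §4] reproved it in the formulation where the cumulant condition is imposed on a whole subalgebra. His argument that factorization implies freeness, which includes a simplification by Speicher, is short. It rests on the definition of freeness by alternating centred products. For the converse he either returns to the auxiliary family or sketches an argument using nested cumulants, a free Brillinger formula and Kreweras complements.

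The only proof of the bi-free theorem that I know is the original one [S, §3]. It compares the $B$-valued and $D$-valued expansions of a moment by nested inductions and three reduction operations on partitions (Lemmas 3.5 and 3.6). It then transfers this argument to two faces (Lemma 3.7). For the converse it constructs a universal space with prescribed cumulants (Lemma 3.8).

### What is new

As in [S], we compare the two expansions of a moment. However, we fix only the block containing the last letter from $Z$, and sum all other blocks back into moments. The two expansions are then indexed by the same sets and can be subtracted term by term. This gives identity $(\star)$ in §3. Every nontrivial implication follows by isolating its top term.

The proof needs no auxiliary space, centring, Kreweras complement or Möbius computation, and it treats left and right letters together. Restricted to left letters, it also proves the theorem of [NSS1]. To my knowledge, both $(\star)$ and the version modulo $N$ are new. Summing around one block is itself a standard device, which Speicher used for the $R$-transform [Sp].

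We use no lemma from [S]. The only inputs are four basic facts about bi-free cumulants from [CNS], all of which the original proof also uses. Each concerns a single algebra of amalgamation.

## 2. Notation and standard facts

A *word* $w$ is a tuple $(a_1,\dots,a_n)$ together with a side $\chi(k)\in\{\ell,r\}$ for each letter, where $a_k\in\mathcal A_{\chi(k)}$. Its moment is $E(w)=E(a_1\cdots a_n)$.

We always *display* a word in the $\chi$-order of [CNS]: first the left letters by increasing index, then the right letters by decreasing index. We write the result as $w=[x_1,\dots,x_n]$. Letters remember their sides and their original order, also in subwords. For example, $(a_1,a_2,a_3,a_4)$ with sides $(r,\ell,r,\ell)$ is displayed as $[a_2,a_4,a_3,a_1]$, and its subword $[a_4,a_3]$ has moment $E(a_3a_4)$.

From now on, positions and intervals refer to the displayed order. By definition, the bi-non-crossing partitions are then the ordinary non-crossing partitions $NC(n)$. Let $B$ act on letters by
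$$b\cdot x\cdot b'=\begin{cases}L_b\,x\,L_{b'}&\text{if $x$ is a left letter,}\\ R_{b'}\,x\,R_b&\text{if $x$ is a right letter.}\end{cases}$$
A *constant* is a left letter $L_b$ or a right letter $R_b$.

Moments and cumulants take the value $1$ on the empty word. For such a function $\Phi$, let $\Phi(u\langle b\rangle u')$ denote its value on the word $uu'$ with the last letter $x$ of $u$ replaced by $x\cdot b$. If $u$ or $u'$ is empty, the notation means $\Phi(u)\,b\,\Phi(u')$.

We state the four facts over $B$. They hold equally over $D$, with $\varphi$ and $\kappa^D$.

**(F1) Moment–cumulant formula and bi-multiplicativity** [CNS, Definition 4.2.1, Theorem 5.1.4, Corollary 6.2.2]. We have $E(w)=\sum_{\pi\in NC(n)}\kappa^B_\pi(w)$, where each $\kappa^B_\pi$ is multilinear and $\kappa^B=\kappa^B_{1_n}$. Both $\Phi=E$ and $\Phi=\kappa^B$ are *balanced*:
$$\Phi[b\cdot x_1,\dots,x_n\cdot b']=b\,\Phi[x_1,\dots,x_n]\,b',$$
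$$\Phi[\dots,x_i\cdot b,\,x_{i+1},\dots]=\Phi[\dots,x_i,\,b\cdot x_{i+1},\dots].$$
Cumulants *nest*: if $w=uvu'$ and the interval $v$ is a union of blocks of $\pi$, then
$$\kappa^B_\pi(w)=\kappa^B_{\pi|uu'}\big(u\langle\kappa^B_{\pi|v}(v)\rangle u'\big).$$

**(F2) Constants** [CNS, Proposition 6.4.1]. If $w$ has length at least two and contains a constant, then $\kappa^B(w)=0$. Over $D$, this applies to constants from $D$.

**(F3) Mixed cumulants** [CNS, Theorem 8.1.1]. Two pairs of $B$-faces are bi-free over $B$ if and only if $\kappa^B$ vanishes on every word that takes its letters from these pairs and uses both pairs.

**(F4) Products as entries** [CNS, Theorem 9.1.5]. Suppose $\hat w$ is obtained by splitting each letter of $w$ into factors on the same side. Let $\rho$ be the interval partition that groups the factors of each letter. Then $\kappa^B(w)=\sum_{\pi\vee\rho=1}\kappa^B_\pi(\hat w)$.

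If $u'$ consists of constants, balancedness moves their coefficients out to the right and leaves letters equal to $1$. Hence
$$E(u\langle b\rangle u')=E(u)\,b\,E(u')\qquad\text{if $u'$ consists of constants.}\tag{1}$$

### Restating the three conditions

For a word $x=[x_1,\dots,x_k]$ and $\mathbf b\in B^{k-1}$, put
$$\kappa^B(x;\mathbf b)=\kappa^B[x_1\cdot b_1,\dots,x_{k-1}\cdot b_{k-1},x_k].$$
Define $\kappa^D(x;\mathbf d)$ in the same way, and set
$$\Delta(x;\mathbf b)=\kappa^B(x;\mathbf b)-\kappa^D(x;F\mathbf b).$$
The series $\kappa^B_{Z,\omega}$ of [S] places one coefficient between each two $\chi$-adjacent letters of $(Z_{\omega(1)},\dots,Z_{\omega(n)})$. So it is $\kappa^B(x;\,\cdot\,)$ for this word $x$, up to a renumbering of the coefficients. The same holds over $D$, with the same renumbering.

Call a letter $d\cdot Z_t\cdot d'$, with $t\in I\sqcup J$ and $d,d'\in D$, a *variable*. We consider words in which each letter is designated as a variable or a constant. Multiplication by $D$ preserves both kinds. Such a word is *pure* if it has only variables, and *mixed* if it has both kinds.

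Conditions (a), (b), (c) are respectively equivalent to:

**(a′)** $\kappa^D(w)=0$ for every mixed word $w$.

**(b′)** $\Delta(x;\mathbf b)\in N$ for every pure word $x$ and every $\mathbf b$.

**(c′)** $\kappa^B(x;\mathbf b)\equiv F\big(\kappa^B(x;F\mathbf b)\big)$ for every pure word $x$ and every $\mathbf b$.

For (b) and (c), balancedness absorbs the coefficients $d,d'$ into $\mathbf b$ or moves them outside. These operations commute with $F$ and preserve $N$.

For (a), this is the usual reduction to generators. By (F3), (a) implies (a′). Conversely, assume (a′). The faces generated by $Z$ are spanned by constants from $D$ and products of variables. By (F2) and (F3), it suffices to treat words whose letters are constants or products of variables, with both present.

Split the products by (F4). Merging the blocks of two adjacent points preserves non-crossingness, so $\pi\vee\rho$ is also the join among all set partitions. Thus $\pi\vee\rho=1$ forces $\pi$ to have a mixed block. In the nested evaluation of $\kappa^D_\pi$, this block contributes the cumulant of a mixed word, which is zero.

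## 3. The identity

Given $w=[x_1,\dots,x_n]$ and a set of positions $V=\{v_1<\dots<v_k\}$, write
$$w=w_0\,x_{v_1}\,w_1\cdots w_{k-1}\,x_{v_k}\,w_k .$$
The gaps $w_i$ depend on $V$ and may be empty. Put
$$x_V=[x_{v_1},\dots,x_{v_k}],\qquad \mathbf e_V=\big(E(w_1),\dots,E(w_{k-1})\big).$$

**Proposition.** *Let $w$ be a pure or mixed word, and let $p$ be the position of its last variable. Then*
$$\sum_{\substack{V\ni p\\ x_V\text{ mixed}}}\varphi\Big(w_0\big\langle\kappa^D(x_V;F\mathbf e_V)\big\rangle w_k\Big)
=\sum_{\substack{V\ni p\\ x_V\text{ pure}}}F\Big(E(w_0)\,\Delta(x_V;\mathbf e_V)\,E(w_k)\Big).\tag{$\star$}$$

*Proof.* Group the partitions in the moment–cumulant formula by the block $V$ containing $p$. A non-crossing partition $\pi$ with block $V$ amounts to arbitrary non-crossing partitions $\pi_1,\dots,\pi_{k-1}$ of the inner gaps, together with one non-crossing partition $\sigma$ of the outer word $w_0w_k$. By nesting,
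$$\kappa^B_\pi(w)=\kappa^B_\sigma\Big(w_0\big\langle\kappa^B\big(x_V;\kappa^B_{\pi_1}(w_1),\dots,\kappa^B_{\pi_{k-1}}(w_{k-1})\big)\big\rangle w_k\Big).$$
Summing over $\sigma$ and the $\pi_i$ gives
$$E(w)=\sum_{V\ni p}E\Big(w_0\big\langle\kappa^B(x_V;\mathbf e_V)\big\rangle w_k\Big).\tag{2}$$
Since $\varphi(w_i)=F(E(w_i))$, the same formula over $D$ reads
$$\varphi(w)=\sum_{V\ni p}\varphi\Big(w_0\big\langle\kappa^D(x_V;F\mathbf e_V)\big\rangle w_k\Big).\tag{3}$$

Apply $F$ to (2) and subtract (3). The left sides cancel. If $x_V$ is mixed, its term in (2) vanishes by (F2). If $x_V$ is pure, its two terms differ by $\varphi\big(w_0\langle\Delta(x_V;\mathbf e_V)\rangle w_k\big)$. Since $w_k$ lies after $p$, it consists of constants, and (1) gives $(\star)$. ∎

## 4. Proof of the theorem

A term on the right of $(\star)$ vanishes whenever its factor $\Delta$ lies in $N$. Each induction below includes its base case, in which there are no shorter terms.

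**(b′) ⇒ (a′).** Induct on the length of the mixed word $w$. The right side of $(\star)$ is zero. On the left, every term with $V\ne\{1,\dots,n\}$ contains the cumulant of a shorter mixed word, and so vanishes. The remaining term is $\kappa^D(w)$. Hence $\kappa^D(w)=0$.

**(a′) ⇒ (b′).** Induct on the length of the pure word $x=[x_1,\dots,x_m]$. Given $b_0,\dots,b_m\in B$, apply $(\star)$ to
$$w=[b_0,x_1,b_1,\dots,x_m,b_m].$$
Here $b_i$ stands for the constant $L_{b_i}$ or $R_{b_i}$. To insert it, give it the side of a neighbouring variable and place it next to that variable in the original tuple.

The left side of $(\star)$ is zero. On the right, induction removes every term except the one in which $V$ contains all $m$ variables. Thus
$$F\big(b_0\,\Delta(x;b_1,\dots,b_{m-1})\,b_m\big)=0 .$$
Since $b_0$ and $b_m$ are arbitrary, $\Delta(x;b_1,\dots,b_{m-1})\in N$.

**(c′) ⇒ (b′).** Subtracting $\kappa^D(x;F\mathbf b)$ from both sides of (c′) gives
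$$\Delta(x;\mathbf b)\equiv F\big(\Delta(x;F\mathbf b)\big).$$
Induct on the length $m$ of $x$, and apply $(\star)$ to the pure word $[x_1\cdot F(b_1),\dots,x_{m-1}\cdot F(b_{m-1}),x_m]$. The left sum is empty. By induction the right sum reduces to its top term $F(\Delta(x;F\mathbf b))$, which is therefore zero. Hence $\Delta(x;\mathbf b)\in N$.

**(b′) ⇒ (c′).** Applying $F$ to $\Delta(x;F\mathbf b)\in N$ gives $F(\kappa^B(x;F\mathbf b))=\kappa^D(x;F\mathbf b)$. By (b′), this is congruent to $\kappa^B(x;\mathbf b)$. ∎

## 5. Two consequences

### The exact faithfulness hypothesis

The theorem holds with equalities in (b) and (c) for all families $Z$ if and only if $N=0$. Indeed, suppose $0\ne\nu\in N$, and let $Z$ consist of $L_\nu$ and $R_\nu$. Its first-order $B$-valued cumulants equal $\nu$, and the higher ones vanish by (F2). So (c) holds, and hence (a). But $\nu\neq0=F(\nu)$, so equality fails in both (b) and (c).

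The condition $N=0$ is strictly weaker than the hypothesis of [S]. Take $B=M_2(\mathbb C)$, $D=\mathbb C1$ and $F(b)=b_{11}1$. Then $N=0$ because $B$ is simple, although $F(be_{22})=0$ for all $b$.

### $R$-cyclic pairs

The application to matrices [S, Theorem 4.9], whose one-faced case is due to [NSS2], can be read off from (c). Let $(\mathcal C,\psi)$ be a scalar non-commutative probability space, let $B=M_d(\mathbb C)$, and let $F$ be the projection onto the diagonal matrices $D$. Let $\mathcal A$ be the algebra of linear maps on $M_d(\mathcal C)$, and define
$$(L_XT)_{ij}=\sum_kX_{ik}T_{kj},\qquad (R_XT)_{ij}=\sum_kX_{kj}T_{ik},\qquad E(a)_{ij}=\psi\big(a(1)_{ij}\big).$$
A matrix $X\in M_d(\mathcal C)$ stands for $L_X$ as a left letter and for $R_X$ as a right letter. On either side, $b\cdot X\cdot b'$ is the matrix $bXb'$.

A two-faced family of matrices is *$R$-cyclic* if, for every word $[X^1,\dots,X^n]$ in the family, the scalar bi-free cumulant
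$$\kappa^{\mathbb C}[X^1_{i_1j_1},\dots,X^n_{i_nj_n}]\tag{4}$$
vanishes unless $j_1=i_2,\ \dots,\ j_{n-1}=i_n$ and $j_n=i_1$.

**Corollary** (Skoufranis). *The family is $R$-cyclic if and only if it is bi-free from $(L_B,R_B)$ over $D$.*

*Proof.* For any word of matrices,
$$E[X^1,\dots,X^n]_{k_0k_n}=\sum_{k_1,\dots,k_{n-1}}\psi[X^1_{k_0k_1},\dots,X^n_{k_{n-1}k_n}].$$
Indeed, applying $L_X$ or $R_X$ multiplies entries on the left in $\mathcal C$, and extends the chain of indices at its left or right end respectively.

The same formula holds with $\kappa^B,\kappa^{\mathbb C}$ in place of $E,\psi$, by induction on $n$. Nesting gives it for every $\kappa_\pi$ with $\pi\ne1_n$, and the moment–cumulant formula then gives it for $\pi=1_n$.

Therefore (4) is the $(i_1,j_n)$ entry of
$$\kappa^B\big([X^1,\dots,X^n];\,e_{j_1i_2},\dots,e_{j_{n-1}i_n}\big),$$
where the $e_{ij}$ are matrix units. Here $N=0$. By multilinearity, (c) says exactly that this entry vanishes unless all these matrix units are diagonal and $i_1=j_n$. That is $R$-cyclicity. ∎
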